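\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathfrak C}
\newcommand{\uth}{\mathrm{U}^{\text{\th}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\square$}}{\end{proof}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{proven}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

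\title{Superrosy dependent groups and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a rosy theory with NIP every group of $\uth$-rank 1 is abelian-by-finite, every group of $\uth$-rank 2 is solvable-by-finite, and every infinite superrosy field is algebraically closed or real closed. This removes the hypothesis of finitely satisfiable generics from the main theorems of Ealy, Krupi\'nski and Pillay. We also confirm all three conjectures of their paper.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection*{Motivation}

Superrosy theories with NIP include both the superstable and the o-minimal theories. In each of these two classes, groups of rank 1 are abelian-by-finite, groups of rank 2 are solvable-by-finite, and infinite fields are algebraically closed or real closed. Ealy, Krupi\'nski and Pillay \cite{EKP} looked for a common generalization, and found one for groups with finitely satisfiable generics (fsg).

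\begin{theorem}[\cite{EKP}]\label{old}
In a rosy theory with NIP:\\
(a) a group of $\uth$-rank 1 with fsg is abelian-by-finite;\\
(b) a group of $\uth$-rank 2, all of whose definable subgroups have fsg, is solvable-by-finite;\\
(c) an infinite superrosy field whose additive group has fsg is algebraically closed.
\end{theorem}

The hypothesis fsg already fails for the additive group of a real closed field. Three conjectures are made in \cite{EKP}. The first is that definable amenability can replace fsg in (a) and in its variants for higher ranks. The second is that it can do so in (b). The third is that an infinite superrosy NIP field is algebraically closed or real closed.

The later work known to us retains additional hypotheses or reaches weaker conclusions. Krupi\'nski interpreted fields in superrosy NIP groups \cite{K1,K2}. He also showed that non-trivial valuations on superrosy fields of positive characteristic have divisible value group and algebraically closed residue field \cite{K3}. Pseudofinite groups were treated by Macpherson and Tent \cite{MT} and by Wagner \cite{W}. Fields have been classified under other assumptions: finite dp-rank \cite{J6}, strong stability \cite{JY}, and stability in positive characteristic \cite{CFTY}.

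We prove the following theorems, for groups and fields definable in a rosy theory with NIP. Neither fsg nor amenability is assumed.

\begin{main}\label{T1}
An infinite group $G$ with $\uth(G)<\infty$ has an infinite definable abelian subgroup. In particular, a group of $\uth$-rank 1 is abelian-by-finite.
\end{main}

\begin{main}\label{T2}
A group of $\uth$-rank 2 is solvable-by-finite.
\end{main}

\begin{main}\label{T3}
An infinite field $K$ with $\uth(K)<\infty$ is algebraically closed or real closed.
\end{main}

\begin{main}\label{T4}
A group of $\uth$-rank 2 which is not nilpotent-by-finite has a definable subgroup of finite index which, modulo its finite center, is definably isomorphic to $F^+\rtimes F^*$ for an algebraically closed field $F$, or to $F^+\rtimes F^*_{>0}$ for a real closed field $F$.
\end{main}

Extraspecial groups and pseudofinite fields show that Theorems \ref{T1} and \ref{T3} need NIP, and $\mathrm{PSL}_2(\mathbb C)$ shows that Theorem \ref{T2} stops at rank 2. The first conjecture of \cite{EKP} also concerns groups with a \th-regular \th-generic type. We prove that part as conjectured, that is, for definably amenable groups (Theorem \ref{regular}). We have not been able to remove amenability there.

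The main tool is Theorem \ref{order}. If \th-genericity is definable in $G$ and fsg fails, it gives a definable partial order in which any two independent realizations of some \th-generic type are comparable. Its closest relative is Simon's theorem \cite{S} that unstable NIP theories have $\bigvee$-definable linear orders. As in \cite{S}, we start from an extremal configuration, but rosiness allows us to obtain a definable order. We also rely on Johnson's construction of infinitesimals \cite{J1}, which we adapt from dp-finite fields to rosy groups.

\subsection*{Preliminaries}

Throughout, $T=T^{eq}$ is rosy and has NIP, $\C$ is a monster model, and $G$ is an infinite $\emptyset$-definable group with identity $e$. Definable means definable with parameters, and independent means \th-independent. We write $x^g=g^{-1}xg$.

\subsubsection*{Wide sets}

For brevity, \th-generic sets, types and elements of $G$ are called \emph{wide}, and the other definable subsets of $G$ are called \emph{narrow}. A sequence is \emph{free over $A$} if each term is wide over $A$ and the other terms; \emph{free} alone means free over $\emptyset$. A set $D$ \emph{splits} $Z$ if $Z\cap D$ and $Z\setminus D$ are both wide. We use the following from \cite[Section 1]{EKP}; item 2 comes from the description of wideness by local ranks.

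\begin{fact}\label{basic}
1. The narrow sets form a proper ideal, invariant under translations, inversion and definable automorphisms of $G$. A partial type is wide if all its finite parts are. If $a$ is wide over $A\subseteq A'$, then $a$ is wide over $A'$ exactly when it is independent from $A'$ over $A$.\\
2. For each formula $\varphi$, the set $\{c:\varphi(G,c)\text{ is wide}\}$ is type-definable.\\
3. A definable subgroup is wide exactly when it has finite index. If $\uth(G)<\infty$, wide means of rank $\uth(G)$.\\
4. Chains of intersections of centralizers have bounded length. In particular the centralizer connected component of $G$, the intersection of all centralizers of finite index, is definable and has finite index.
\end{fact}

We say that \emph{wideness is definable} in $G$ if the sets in item 2 are definable. For a wide definable $Y$ put
$$\St(Y)=\{g\in G: Y\cap Yg^{-1}\text{ is wide}\}\subseteq Y^{-1}Y .$$

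\begin{lemma}\label{easy}
1. A wide class of an $A$-definable equivalence relation on a subset of $G$ lies in $\acl(A)$. There are finitely many such classes.\\
2. The free sequences in a narrow set $\varphi(G,c)$ have bounded finite length. If wideness is definable, the bound depends only on $\varphi$.\\
3. The sets $\St(Y)$ are wide and type-definable, and form a downward directed family.
\end{lemma}
\begin{proof}
1. Take an element of the class which is wide over $A$ and the class. Over $A$, the class is both definable from this element and independent from it, so it is algebraic. The set of wide classes is thus bounded and type-definable, hence finite.

2. Freeness is type-definable by Fact \ref{basic}.2. If either assertion failed, compactness would give a narrow instance of $\varphi$ containing a free sequence of any prescribed infinite length. By local character, some term would be wide over the parameter.

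3. If $a,b\in Y$ are free over the parameters, then $a^{-1}b$ is wide and $a$ is wide over it, so $a^{-1}b\in\St(Y)$. Similarly, if $a_1\in Y_1$ and $a_2\in Y_2$ are free over the parameters, then $Y=Y_1\cap a_1a_2^{-1}Y_2$ is wide, and $\St(Y)\subseteq\St(Y_1)\cap\St(Y_2)$.
\end{proof}

Suppose $\uth(G)=\omega^\alpha n+\beta$ with $0<n<\omega$ and $\beta<\omega^\alpha$. For a finite tuple $a$ from $G$, let $\dim(a/A)$ be the coefficient of $\omega^\alpha$ in $\uth(a/A)$. By the Lascar inequalities, $\dim$ is additive.

\subsubsection*{Dependence}

We need the uniform honest definitions of Chernikov and Simon.

\begin{fact}[{\cite[Theorem 11]{CS}}]\label{honest}
For each $\varphi(x,y)$ there is $\theta(x,z)$ with the following property. For every set $X$ with $|X|\geq2$, every $c$, and every finite $X_0\subseteq\varphi(X,c)$, there is a tuple $d$ from $X$ such that $X_0\subseteq\theta(X,d)\subseteq\varphi(X,c)$.
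\end{fact}

\subsubsection*{Finitely satisfiable generics}

The group $G$ has \emph{fsg} if all left translates of some global type of $G$ are finitely satisfiable in one small model. Call a definable $D\subseteq G$ \emph{periodic} if there is a definable subgroup $H$ of finite index such that $D\sd Dh$ is narrow for all $h\in H$.

\begin{lemma}\label{periodic}
1. If $H$ witnesses that $D$ is periodic, then $D$ splits no coset $aH$.\\
2. If all definable subsets of $G$ are periodic, then $G$ has fsg.\\
3. If wideness is definable and $D$ is not periodic, then every wide definable $Z$ is split by a left translate of $D$.
\end{lemma}
\begin{proof}
1. Otherwise take $x\in aH\cap D$ and $x'\in aH\setminus D$ free over the parameters. Then $x$ is wide over $h=x^{-1}x'\in H$ and lies in $D\setminus Dh^{-1}$.

2. By the Baldwin--Saxl condition, $H$ can always be taken $\emptyset$-definable. By item 1, a wide set contains a coset of such an $H$ minus a narrow set. By Lemma \ref{easy}.2 it meets every $|T|^+$-saturated model. So any global wide type witnesses fsg.

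3. The definable subgroup $\{h: D\sd Dh\text{ is narrow}\}$ is narrow, so there is $h\in\St(Z)$ outside it. Take $x\in D\sd Dh^{-1}$ and $z\in Z\cap Zh^{-1}$ free over all the parameters, and let $g=zx^{-1}$. The elements $z,zh$ of $Z$ are wide over $g$ and the parameters, and exactly one of them is in $gD$.
\end{proof}

\section{Rosy dependent groups}

From now on $M$, $M_0$ and $M'$ denote small models which are $|T|^+$-saturated and strongly $|T|^+$-homogeneous. Parameter sets called $A$ or $A'$ have size at most $|T|$.

\subsection*{Infinitesimals}

Up to and including Lemma \ref{interior}, we assume that \emph{wideness is definable in $G$, or $\uth(G)=\omega^\alpha n$}. The first three results follow the pattern of \cite{J1}.

\begin{definition}
A definable $D\subseteq G$ is \emph{$M$-thin} if there is no wide $M$-definable $Y$ with $Y(M)\subseteq D$. We let $I_M$ be the intersection of the sets $\St(Y)$, for $Y$ wide and $M$-definable.
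\end{definition}

\begin{lemma}\label{thin}
For each $\varphi$ there is $k$ such that $\varphi(G,c)$ is $M$-thin exactly when it contains no free $k$-tuple from $M$. Hence the $M$-thin sets form an ideal containing the narrow sets.
\end{lemma}
\begin{proof}
If $Y$ is wide and $M$-definable, then $Y(M)$ contains an infinite free sequence. For the converse, apply Fact \ref{honest} with $X=G(M)$. It suffices to find $k$ such that no narrow $\theta(G,d)$, with $d$ from $G$, contains a free $k$-tuple. If wideness is definable, use Lemma \ref{easy}.2. If $\uth(G)=\omega^\alpha n$, such a tuple gives $kn\leq\dim(d)+k(n-1)$, so $k\leq n|d|$.
\end{proof}

\begin{lemma}\label{split}
If $Y$ is wide and $M$-definable, then no definable set splits all wide $M$-definable subsets of $Y$.
\end{lemma}
\begin{proof}
Suppose $\varphi(G,c)$ does. By saturation, any finitely many wide $M$-definable subsets of $Y$ are split by a single instance of $\varphi$ over $M$. Inductively, $m$ instances cut $Y$ into $2^m$ wide pieces. This contradicts NIP.
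\end{proof}

\begin{proposition}\label{inf}
We have $\eps\in I_M$ if and only if $D\sd D\eps^{-1}$ is $M$-thin for every definable $D$. Hence $I_M$ is a wide type-definable subgroup, invariant under the $M$-definable automorphisms of $G$.
\end{proposition}
\begin{proof}
Let $\eps\in I_M$. We first show that $Z\setminus Z\eps^{-1}$ is $M$-thin when $Z$ is $M$-definable. Suppose it contains $Y(M)$, with $Y$ wide and $M$-definable. Then $Y\subseteq Z$. For each wide $M$-definable $Y'\subseteq Y$, the set $Z\eps^{-1}$ contains $Y'\cap Y'\eps^{-1}$ and is disjoint from $Y'(M)$. So it splits $Y'$, contrary to Lemma \ref{split}.

Now let $D$ be arbitrary, and suppose $Y(M)\subseteq D\setminus D\eps^{-1}$ with $Y$ as before. Let $Z\subseteq Y$ be wide and $M$-definable. Then $Z\cap D$ contains $Z(M)$, so it is wide. By the first step, $(Z\cap Z\eps^{-1})\setminus D\eps^{-1}$ is not $M$-thin. Its right translate by $\eps$ is therefore a wide subset of $Z\setminus D$. This again contradicts Lemma \ref{split}. The same argument applies to $G\setminus D$.

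The converse implication is immediate from Lemma \ref{thin}. The equivalence shows that $I_M$ is a group, and it is wide by Lemma \ref{easy}.3.
\end{proof}

In particular, if $\pi(x)$ is a wide partial type over $M$, then the union of the types $\pi(x\eps)$, for $\eps$ in a small subset of $I_M$, is wide.

\begin{lemma}\label{interior}
Let $D$ be definable over $A\subseteq M$, and let $b\in D(M)$ be wide over $A$. Then $b\eps\in D$ for every $\eps\in I_M$ which is wide over $M$.
\end{lemma}
\begin{proof}
Suppose not, and let $p=\tp(b/A)$. Then $b\St(Y)\setminus D$ is wide for all wide $Y$ over $M$. By saturation this holds for all realizations of $p$ and all wide definable $Y$. Hence:
\begin{enumerate}
\item[$(*)$] if $A\subseteq M'$ and $b'\in p(M')$, there is $\eps\in I_{M'}$, wide over $M'$, with $b'\eps\notin D$.
\end{enumerate}
Let $p_1,\dots,p_m$ be wide complete extensions of $p$ over some $A'$. We find $g$ such that each $p_j$ has a wide extension containing $xg\in D$ and another containing $xg\notin D$. Iterating this shows that $xy\in D$ has the independence property.

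Fix $M_0\supseteq A'$. For any $g\in I_{M_0}$, the types $p_j(x)\cup p(xg)$ are wide, and they imply $xg\in D$. By induction on $r$, we find $g\in I_{M_0}$ such that $p_j(x)\cup\{xg\notin D\}$ is wide for all $j\leq r$. For $r=0$ take $g=e$. Given $g$ for $r$, choose $M'\supseteq M_0g$ and a realization $a\in M'$ of $p_{r+1}(x)\cup p(xg)$ which is wide over $A'g$. Take $\eps$ from $(*)$ for $b'=ag$. Then $a$ is wide over $A',g,\eps$, and $ag\eps\notin D$. For $j\leq r$, the type $\pi(x)=p_j(xg^{-1})\cup\{x\notin D\}$ is wide, hence so is $\pi(x)\cup\pi(x\eps)$, and hence so is $p_j(x)\cup\{xg\eps\notin D\}$. Thus $g\eps\in I_{M_0}$ works for $r+1$.
\end{proof}

We now show that wideness is definable in two cases of interest. For monomial ranks of fields, compare \cite{HP}.

\begin{proposition}\label{definable}
Let $\uth(G)<\infty$. Suppose that all non-trivial elements of $G$ have finite centralizers, or that $G$ is the additive group of a definable field. Then wideness is definable in $G$.
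\end{proposition}
\begin{proof}
In the case of a field, let $x^g$ denote the field product of $x$ and $g\neq0$, and keep the multiplicative notation for $G$. In both cases $x\mapsto x^g$ is an automorphism, and $g\in\acl(x,x^g)$ for $x\neq e$.

Write $\uth(G)=\rho+\beta$ with $\rho=\omega^\alpha n$ and $\beta<\omega^\alpha$. We first show that $\beta=0$. Choose a complete type $r$ in $G$ of rank $\rho$, and name its parameters. If $a,a'\models r$ and $\dim(a,a')=2n$, then $\dim(a/a^{-1}a')=n$. So $\rho+\uth(a^{-1}a')\leq\uth(a,a')\leq\rho+\rho$, which gives $\uth(a^{-1}a')\leq\rho$.

Take $g$ wide, and $a,b$ such that $a,b^g\models r$ and $g,a,b^g$ are independent. Put $c=ba^{-1}$, so that $\dim(a/g,c)=n$. Let $a'$ be an independent copy of $a$ over $g,c$. Put $b'=ca'$ and $\eps=a^{-1}a'=b^{-1}b'$. By the previous paragraph, $\eps$ and $\eps^g$ have rank at most $\rho$. Since $\dim(\eps/g)=n$, the elements $\eps$ and $g$ are independent. Therefore $\rho\geq\uth(\eps^g/\eps)=\uth(g/\eps)=\uth(G)$.

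So Proposition \ref{inf} applies. Let $l=2n+1$. We claim that a definable $X$ is wide if and only if
$$\forall g_1,\dots,g_l\ \exists x\ \exists\eps\neq e\ \bigwedge_i x\eps^{g_i}\in X .$$
If $X$ is wide, take $M$ containing all the parameters and $\eps\in I_M\setminus\{e\}$. Then each $\eps^{g_i}$ is in $I_M$, so $x$ exists. If $X$ is narrow, take $g_1,\dots,g_l$ free over its parameters. Since $g_i\in\acl(x,\eps,x\eps^{g_i})$, the formula would give $ln\leq2n+l(n-1)$, which is false.
\end{proof}

\subsection*{Definable orders}

For the rest of this section, \emph{wideness is definable in $G$}. If $\cU$ is a definable family of sets, $\cU(M)$ denotes the set of its $M$-definable members.

\begin{lemma}\label{topology}
Given definable $D_1,\dots,D_r\subseteq G$, there is a definable family $\cU$ which is a base of open neighborhoods of $e$ for a left invariant topology on $G$, such that:\\
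1. if $\cU$ is defined over $M$, each $U\in\cU(M)$ contains $I_M$; so non-empty open definable sets are wide;\\
2. for all $x\in D_j$ outside a narrow set, there is $U\in\cU$ with $xU\setminus D_j$ narrow.
\end{lemma}
\begin{proof}
Name the parameters of the $D_j$. By Lemma \ref{interior} and compactness, for each wide $x\in D_j$ there is a wide $Z$ with $x\St(Z)\setminus D_j$ narrow. By compactness again, $Z$ can be taken from one $\emptyset$-definable family $\mathcal Z$. We may assume that $\mathcal Z$ is closed under left and right translations. For any $M$, put
$$J=\{\eps: Z\sd Z\eps^{-1}\text{ is $M$-thin for all }Z\in\mathcal Z\}.$$
This is a group containing $I_M$, and $J\subseteq\St(Z)$ for every wide $Z\in\mathcal Z(M)$.

Apply Fact \ref{honest} to the formula $x\in Z\sd Z\eps^{-1}$ to get $\theta$. Choose $k$ such that no narrow instance of $\theta$ contains a free $k$-tuple. Let $\Phi$ be the definable set of $k$-tuples from $G$ which lie in no narrow instance of $\theta$. For $t\in\Phi$ put
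$$U_t=\{\eps:\text{there is no $Z\in\mathcal Z$ with }t\subseteq Z\sd Z\eps^{-1}\}.$$
A set $Z\sd Z\eps^{-1}$ is $M$-thin exactly when it contains no tuple from $\Phi(M)$. Thus $J=\bigcap_{t\in\Phi(M)}U_t$.

Let $t^*$ be a free $k$-tuple in $I_M$, so that $t^*\in\Phi$. If $Z\sd Z\eps^{-1}$ is not $M$-thin, then by Proposition \ref{inf} it contains $at^*$ for some $a$. Then $a^{-1}Z$ witnesses $\eps\notin U_{t^*}$. Hence $U_{t^*}\subseteq J$, and so $U_{t^*}U_{t^*}\subseteq U_{t_1}\cap U_{t_2}$ for all $t_1,t_2\in\Phi(M)$. As $M\prec\C$, for all $t_1,t_2\in\Phi$ there is $t\in\Phi$ with $U_tU_t\subseteq U_{t_1}\cap U_{t_2}$.

The $U_t$ therefore form a neighborhood base at $e$ of a left invariant topology. Let $\cU$ consist of their interiors. Then $\bigcap\cU(M)=J$ for every $M$, and both assertions follow.
\end{proof}

\begin{theorem}\label{order}
Let $f:G\to\Gamma$ be a definable map to a finite set, with a fiber which is not periodic. Then there are a set $A'$, a wide type $q\in S(A')$, an $A'$-definable strict partial order $<$ on $G$, and $\gamma_0\neq\gamma_1$ in $\Gamma$ with wide fibers, such that:\\
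1. any two realizations of $q$ which are independent over $A'$ are comparable;\\
2. if $y,z_1,\dots,z_m\models q$ and each $z_i$ is independent from $y$ over $A'$, there is $g\in G$ such that $f(gz_i)=\gamma_1$ when $y<z_i$, and $f(gz_i)=\gamma_0$ when $z_i<y$.
\end{theorem}

The example to keep in mind is a disk in $\mathbb R^2$. Its translates cross each other, but those whose boundary passes through a fixed point are locally nested. In general we force the boundaries of the translates of $f$ through as many points as possible, and use rosiness to see that what remains is nested.

\begin{proof}
For a wide definable $Z$, let $d(Z)$ be the largest $d$ such that some $d$ left translates of fibers of $f$ cut $Z$ into $2^d$ wide pieces. It is finite by NIP. Choose $Y$ with $d=d(Y)$ minimal. Apply Lemma \ref{topology} to $Y$, $G\setminus Y$ and the fibers of $f$, and name all parameters.

Put $f^\circ(x)=\gamma$ if $xU\setminus f^{-1}(\gamma)$ is narrow for some $U\in\cU$, and give $f^\circ(x)$ a new value $*$ if there is no such $\gamma$. Then $f^\circ=f$ outside a narrow set, and the fibers of $f^\circ$ over $\Gamma$ are open. The same operation changes $Y$ by a narrow set, so we may assume that $Y$ is open.

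A \emph{wall} is a function $W_g(x)=f^\circ(gx)$, with $g\in G$. If $W_g$ is not constant on an open definable set, then some $g^{-1}f^{-1}(\gamma)$ splits that set. Fix $M$. A wall is \emph{steady} at $y\in Y(M)$ if it is constant on $yU$ for some $U\in\cU(M)$; its value there is then in $\Gamma$ and has a wide fiber. Otherwise it \emph{passes through} $y$. Note that $g$ need not lie in $M$.

\setcounter{claim}{0}
\begin{claim}\label{c1}
There is $k$ such that no wall passes through all points of a free $k$-tuple from $Y(M)$.
\end{claim}
\begin{subproof}
Choose $U^*\in\cU$ contained in all members of $\cU(M)$. Suppose a wall passes through $a_1,\dots,a_k$. For every $U\in\cU(M)$, some wall is non-constant on each $a_iU$. Since $M\prec\C$, this also holds for $U^*$. Suppose the tuple is free and $k$ is large. The pigeonhole principle and Lemma \ref{thin} give a left translate $D$ of a fiber, and a wide $M$-definable $Z\subseteq Y$, such that $D$ splits $bU^*$ for all $b\in Z(M)$.

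As $d(Z)=d$, there are $d$ translates of fibers, defined over $M$, which cut $Z$ into $2^d$ wide pieces. In each piece take $b\in M$ wide over the parameters. For some $U\in\cU(M)$, the set $bU$ lies in the corresponding piece of $Y$, up to a narrow set. So $D$ splits all $2^d$ pieces of $Y$, contradicting $d(Y)=d$.
\end{subproof}

A \emph{pencil} over $A\subseteq M$ is a downward directed $A$-definable family $\cF$ of subsets of $G$. Its \emph{limits} are the walls $W_g$ with $g\in\bigcap\cF(M)$. For $y\in Y(M)$, the sets
$$\{g\in F: W_g\text{ is not constant on }yU\}\qquad(F\in\cF,\ U\in\cU)$$
form a pencil $\cF_y$ over $Ay$. Its limits are the limits of $\cF$ which pass through $y$.

Say that $\cF$ \emph{separates} an $M$-definable $P\subseteq Y$ if some limit is constant, with two different values, on two sets $y_0U$ and $y_1U$ which have wide intersection with $P$. Here $y_i\in G(M)$ and $U\in\cU(M)$. Such a limit exists exactly when every member of $\cF$ contains some $g$ for which $W_g$ has these values. So separation is an $A$-definable condition on the parameters of $P$. Say that $\cF$ separates a wide complete type in $Y$, over at most $|T|$ parameters from $M$, if it separates every subset of $Y$ in the type.

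By Lemma \ref{interior}, if $y\in P(M)$ is wide over the parameters of $P$, then $yU\cap P$ is wide for all $U\in\cU(M)$. Suppose that $P$ is wide and not separated, and let $W$ be a limit. By Claim \ref{c1}, $W$ is steady at some such $y$. Thus $W$ has a well-defined value $W[P]$, which it takes on every $M$-definable set $yU$ on which it is constant and which has wide intersection with $P$.

\begin{claim}\label{c2}
$\cF$ separates a wide type $p$ if and only if some limit is steady, with different values, at two points of $p(M)$.
\end{claim}
\begin{subproof}
The implication from right to left follows from the preceding paragraph. For the other, compactness and saturation give two free $k$-tuples in $p(M)$ such that some limit is constant on each, with different values. By Claim \ref{c1}, it is steady at a point of each tuple.
\end{subproof}

\begin{claim}\label{c3}
Let $\cF$ be a pencil over $A=\acl(A)$ which separates $p\in S(A)$. Then it separates every wide extension $p'$ of $p$ over a set $A'\subseteq M$.
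\end{claim}
\begin{subproof}
Suppose $P_b\in p'$ is not separated. Consider the parameters $b'$ for which $P_{b'}$ is a wide subset of $Y$ and is not separated. Put $b'\approx b''$ if $P_{b'}\cup P_{b''}$ is not separated. In $M$, this means that $W[P_{b'}]=W[P_{b''}]$ for all limits $W$. So $\approx$ is an $A$-definable equivalence relation, and $b'\approx b''$ whenever $P_{b'}\cap P_{b''}$ is wide.

Take $y\models p'$, and an independent copy $b'$ of $b$ over $Ay$. Then $y,b,b'$ are independent over $A$, so $P_b\cap P_{b'}$ is wide. Hence the class of $b$ lies in $\acl(Ab)\cap\acl(Ab')=A$.

Let a limit $W$ be steady at $y_0,y_1\in p(M)$. Choose $b_i\in M$ with $y_ib_i\equiv_Ayb$. Then $b_0\approx b_1$, so $W(y_0)=W[P_{b_0}]=W[P_{b_1}]=W(y_1)$. This contradicts Claim \ref{c2}.
\end{subproof}

\begin{claim}\label{c4}
There is a pencil $\cF$ over some $A=\acl(A)\subseteq M$ which separates a wide type $p\in S(A)$ and has the following property. For each $y\in p(M)$ there is an $\acl(Ay)$-definable map $L_y:Y\to\Gamma$ such that $W(x)=L_y(x)$ whenever $W$ is a limit passing through $y$, and $W$ is steady at a point $x\in Y(M)$ which is wide over $Ay$.
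\end{claim}
\begin{subproof}
By Lemma \ref{periodic}.3, the pencil $\{G\}$ separates every wide $M$-definable subset of $Y$. By Claim \ref{c1}, there is a longest free tuple $\bar a=(a_1,\dots,a_l)$ in $Y(M)$, possibly empty, such that the pencil $\mathcal E=(\cdots(\{G\}_{a_1})\cdots)_{a_l}$ separates some wide type $p_0$ over $\acl(\bar a)$.

Take $y\in p_0(M)$. By maximality, $\mathcal E_y$ separates no wide type over $\acl(\bar ay)$. By compactness, $Y$ is, up to a narrow set, a disjoint union of wide $\acl(\bar ay)$-definable sets $P_1,\dots,P_r$ which $\mathcal E_y$ does not separate. Choose a tuple $\bar c$ in $M$, free over $\bar ay$, with $2k$ points in each $P_j$. For a limit $W$ of $\mathcal E_y$, the value $W[P_j]$ is taken at more than half of these $2k$ points. So the restriction of $W$ to $\bar c$ determines all the $W[P_j]$.

Put $A=\acl(\bar a\bar c)$ and $p=\tp(y/A)$. This type is wide, so $\mathcal E$ separates it by Claim \ref{c3}. Let $W'$ be a witness as in Claim \ref{c2}. Obtain $\cF$ by intersecting the members of $\mathcal E$ with $\{g: W_g\text{ agrees with $W'$ on }\bar c\}$. Then $\cF$ separates $p$, and all limits $W$ of $\cF_y$ have the same values $W[P_j]$. Let $L_y$ take these values on the $P_j$ and be constant on the rest of $Y$. If $\cF_y$ has no limits, let $L_y$ be constant. For the other points of $p(M)$, transport $L_y$ by automorphisms of $M$ over $A$.
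\end{subproof}

Fix these data. Limits now mean limits of $\cF$, and independence is over $A$.

\begin{claim}\label{c5}
Let $W$ be a limit and let $y_1,\dots,y_m\in p(M)$ be independent. Suppose that every limit which passes through some $y_i$ is steady at some $y_j$ with a value different from $W(y_j)$. Then $W$ is constant on $p(M)$.
\end{claim}
\begin{subproof}
Let $\alpha_i=W(y_i)$, and put $Q(\bar x)=\{g: W_g(x_i)=\alpha_i\text{ for all }i\}$. Call two tuples $\bar x,\bar x'$ equivalent if $Q(\bar x)\cap F=Q(\bar x')\cap F$ for some $F\in\cF$. This is an $A$-definable equivalence relation. Let $\xi$ be the class of $\bar y$.

Suppose $W_g$ is a limit and $x_i\in y_i\bigcap\cU(M)$ for all $i$. If $W_g$ is steady at all the $y_i$, then $W_g(x_i)=W_g(y_i)$ for all $i$. Otherwise the hypothesis shows that $g$ is in neither $Q(\bar x)$ nor $Q(\bar y)$. In both cases, $g\in Q(\bar x)$ if and only if $g\in Q(\bar y)$. By compactness, $\xi$ contains $y_1U\times\dots\times y_mU$ for some $U\in\cU(M)$. By Lemma \ref{easy}.1, for each $i$ the class $\xi$ is algebraic over $A\cup\{y_j:j\neq i\}$. Independence gives $\xi\in\acl(A)=A$.

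Any $y\in p(M)$ is the first coordinate of an $A$-conjugate $\bar y'$ of $\bar y$ in $M$. As $\bar y'\in\xi$, the sets $Q(\bar y')$ and $Q(\bar y)$ agree on a member of $\cF(M)$. Thus $W(y)=\alpha_1$.
\end{subproof}

\begin{claim}\label{c6}
Some limit passes through each point of $p(M)$. No limit passes through two independent points of $p(M)$.
\end{claim}
\begin{subproof}
We show that the failure of either assertion gives $\gamma\in\Gamma$ such that
\begin{enumerate}
\item[$(*)$] a limit passing through $y\in p(M)$ has value $\gamma$ at every $x\in p(M)$ which is independent from $y$ and at which it is steady.
\end{enumerate}
If the first assertion fails, then by conjugacy no limit passes through any point of $p(M)$, and $(*)$ is vacuous. Suppose that a limit passes through independent $y,z\in p(M)$. By Claims \ref{c1} and \ref{c4}, $L_y$ and $L_z$ agree outside a narrow set. So the class $\ell$ of $L_y$ modulo narrow sets, which is an imaginary, lies in $\acl(Ay)\cap\acl(Az)=A$. It is therefore the same for all $y\in p(M)$. If $x\in p(M)$ is independent from $y$, Lemma \ref{interior} gives $L_y(x)=L_y(x\eps)$ for all $\eps\in I_M$ wide over $M$. Hence $L_y(x)$ depends only on $\ell$ and $x$. By conjugacy it is a constant $\gamma$, and $(*)$ holds.

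By Claim \ref{c2}, some limit $W$ is non-constant on $p(M)$ and has a constant value other than $\gamma$ on a set $y_0U$, with $y_0\in p(M)$ and $U\in\cU(M)$. By Lemma \ref{interior}, there are independent $y_1,\dots,y_k\in p(M)\cap y_0U$. A limit passing through one of them is steady at another, with value $\gamma$. This contradicts Claim \ref{c5}.
\end{subproof}

Let $y,z\in p(M)$ be independent. By Claim \ref{c6}, every limit passing through $y$ is steady at $z$ with value $L_y(z)$, and symmetrically. So Claim \ref{c5} gives:
\begin{enumerate}
\item[$(**)$] if a limit $W$ is not constant on $p(M)$, then $W(y)=L_z(y)$ or $W(z)=L_y(z)$.
\end{enumerate}

By Claim \ref{c2} and Lemma \ref{interior}, there is a limit $W'$, non-constant on $p(M)$, which has a constant value $\gamma_1$ on a wide extension $p'$ of $p$ over a subset of $M$. By Claim \ref{c3} we can repeat this for $p'$. We get a limit $W''$, non-constant on $p(M)$, with a constant value $\gamma_0\neq\gamma_1$ on a wide extension $q$ of $p'$ over some $A'\subseteq M$. Applying $(**)$ to $W'$ and $W''$, we see that
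$$\{L_y(z),L_z(y)\}=\{\gamma_0,\gamma_1\}\quad\text{for independent }y,z\in q(M).$$

Put $y\leq z$ if there is $F\in\cF$ such that $W_g(y)=\gamma_1$ implies $W_g(z)=\gamma_1$ for all $g\in F$. This is an $A$-definable quasi-order. On $G(M)$, it says that the implication holds for all limits. Let $<$ be its strict part.

Take independent $y,z\in q(M)$ with $L_y(z)=\gamma_1$ and $L_z(y)=\gamma_0$. By $(**)$, $y\leq z$. If also $z\leq y$, then the class of $y$ for the quasi-order is wide. It is then $A$-definable and contains $p(M)$. This is impossible, since $W'$ takes both $\gamma_1$ and another value on $p(M)$. So $y<z$. This proves assertion 1, and shows that $y<z$ exactly when $L_y(z)=\gamma_1$.

For assertion 2 we may assume that $y,z_1,\dots,z_m\in M$. Let $W_g$ be a limit passing through $y$. It is steady at each $z_i$ with value $L_y(z_i)$. Take $\delta\in I_M$ wide over $Mg$. Then $\delta z_i\in z_iI_M$ and $g\delta z_i$ is wide, so $f(g\delta z_i)=W_g(\delta z_i)=L_y(z_i)$.
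\end{proof}

\begin{corollary}\label{cone}
In the situation of Theorem \ref{order}, let $M\supseteq A'$ and let $\Lambda$ be a countable subgroup of $I_M$. There is a subsemigroup $P\subseteq\Lambda\setminus\{e\}$ such that:\\
1. every $\lambda\in\Lambda$ which is wide over $M$ lies in $P\cup P^{-1}$;\\
2. for finitely many such $\lambda_i$, there is $g\in G$ with $f(g\lambda_i)=\gamma_1$ when $\lambda_i\in P$, and $f(g\lambda_i)=\gamma_0$ otherwise.\\
In particular, $G$ has an element of infinite order.
\end{corollary}
\begin{proof}
The set $q(M)$ contains an uncountable free sequence, so it is not covered by countably many $M$-thin sets. By Proposition \ref{inf}, there is $y\in q(M)$ such that
$$y<y\lambda\iff y\mu<y\mu\lambda\qquad\text{for all }\lambda,\mu\in\Lambda .$$
Then $P=\{\lambda\in\Lambda: y<y\lambda\}$ is closed under products, and $y\lambda<y$ exactly when $\lambda^{-1}\in P$. If $\lambda$ is wide over $M$, then $y\lambda$ is independent from $y$, and it realizes $q$ by Lemma \ref{interior}. Now apply Theorem \ref{order}. For the last sentence, let $\Lambda$ be generated by one element which is wide over $M$.
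\end{proof}

\section{Groups of $\uth$-rank 1}

The first lemma is a form of Reineke's argument for minimal groups.

\begin{lemma}\label{classes}
Let $H$ be an infinite definable group whose non-trivial conjugacy classes are all wide. Then $H^{00}$ is definable, has finite index, has the same property, and has a definable subset which is not periodic.
\end{lemma}
\begin{proof}
There are finitely many classes, so the normal subgroup $H^{00}$ is definable, hence of finite index. Each $H$-class inside it is a finite union of conjugate $H^{00}$-classes. We may therefore assume $H=H^{00}$. If all classes are periodic, Lemma \ref{periodic}.1 shows that there is only one non-trivial class. As $H$ is not abelian, it has no involutions. Take $a\neq e$ and $g$ with $a^g=a^{-1}$. Then $C(g)\subsetneq C(g^2)$, and $g^2$ is conjugate to $g$. This gives an infinite chain of centralizers, contrary to Fact \ref{basic}.4.
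\end{proof}

\begin{proven}
An infinite group $G$ with $\uth(G)<\infty$ has an infinite definable abelian subgroup. In particular, a group of $\uth$-rank 1 is abelian-by-finite.
\end{proven}
\begin{proof}
We begin as in \cite[Theorem 2.5]{EKP}. Passing to an infinite definable subgroup of least rank, assume that $G$ is centralizer connected and that all its infinite definable subgroups have finite index. Suppose $Z(G)$ is finite. An element of $G$ whose image in $H=G/Z(G)$ has infinite centralizer has finitely many conjugates, so it is central. Thus the non-trivial elements of $H$ have finite centralizers, and hence wide conjugacy classes.

By Lemma \ref{classes} and Proposition \ref{definable}, Corollary \ref{cone} applies to $H^{00}$. It gives an element of infinite order, whose centralizer cannot be finite. So $Z(G)$ is infinite.
\end{proof}

This proves Theorem 2.5 and Corollary 2.6 of \cite{EKP} without fsg. The next theorem is the remaining part of the conjecture in Section 2 of that paper.

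\begin{theorem}\label{regular}
If $G$ is definably amenable and has a \th-regular wide type, then $G$ is abelian-by-finite. This applies in particular when $G$ is definably amenable and $\uth(G)=\omega^\alpha$.
\end{theorem}
\begin{proof}
We may assume that $G$ is centralizer connected. Suppose it is not abelian. Claims 1 and 2 in the proof of \cite[Theorem 2.7]{EKP} do not use fsg. They show that $H=G/Z(G)$ is infinite and that its non-trivial conjugacy classes are wide.

Wideness is definable in $H$, because $X\subseteq H$ is wide if and only if $X^{-1}X\cap(X^{-1}X)^h$ has a non-trivial element for every $h\in H$. One direction follows from Lemma \ref{easy}.3. For the other, let $X$ be narrow, and let $h$ be the image of a realization of a wide \th-regular type over the parameters of $X$. Such a type is \th-orthogonal to all non-wide types of $G$ \cite[Section 1]{EKP}, so $h$ remains wide over any four elements of $X$. A non-trivial element of the intersection would place $h$ in a coset of a narrow centralizer, defined over four elements of $X$.

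Replace $H$ by $H^{00}$. By Lemma \ref{classes}, Theorem \ref{order} gives $q$ and $<$ over some $M$. Note that if $u\in H(M)\setminus\{e\}$ and $\delta$ is wide over $M$, then $u^\delta$ is wide over $M$. Indeed, choose $s$ with $u^s$ wide over $M$ and $\delta$ wide over $Ms$. Then $u^s$ is wide over $M$ and $t=s^{-1}\delta$, and hence so is $u^\delta=(u^s)^t$.

Take $\eps\in I_M$ wide over $M$. By Proposition \ref{inf}, there is $y$ wide over $M\eps$ with $y\eps^h\models q$ for all $h\in H(M)$. Let $h\neq h'$ be in $H(M)$, and put $\delta=\eps^h$ and $u=h^{-1}h'$. Then $\delta^{-1}\eps^{h'}=(u^{-1})^\delta u$ is wide over $M$, so $y\eps^h$ and $y\eps^{h'}$ are free over $M$. Hence the condition $y\eps^h<y\eps^{h'}$ defines an externally definable linear order $h\prec h'$ on $H(M)$.

Since $H=H^{00}$ is definably amenable, there is a left invariant ultrafilter $\mathfrak u$ on the externally definable subsets of $H(M)$, and it is definable in the Shelah expansion of $M$ \cite[Sections 1 and 3]{CPS}. Put
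\begin{align*}
h\prec'h'&\iff\{v:hv\prec h'v\}\in\mathfrak u,\\
h\prec''h'&\iff\{v:v^{-1}h\prec'v^{-1}h'\}\in\mathfrak u .
\end{align*}
The order $\prec'$ is externally definable and right invariant, so $\prec''$ is invariant on both sides. Its positive cone is a union of conjugacy classes, hence definable. Thus $H$ is a definably ordered group. Each positive class contains a free pair, one term of which lies between $e$ and the other. By invariance, all open intervals are wide.

Let $a\neq e$. The convex hull of $C(a)$ is a wide definable subgroup, so it is $H$. The convex components of $H\setminus C(a)$ which contain an interval are therefore bounded. They are also wide, so there are finitely many. Each of them would be stabilized by a subgroup of finite index in $C(a)$, and such a subgroup is cofinal. So there are none, and $C(a)$ is dense. Conjugation by $a$ preserves the order and fixes a dense set pointwise. Hence $a$ is central, a contradiction.
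\end{proof}

\begin{question}
Does Theorem \ref{regular} hold without definable amenability?
\end{question}

\section{Groups of $\uth$-rank 2}

\begin{proven}
A group of $\uth$-rank 2 is solvable-by-finite.
\end{proven}

We use the Borel subgroups of \cite[Section 3]{EKP}. If some non-trivial element of $G(M)$ is infinitesimal, we reduce to Theorem \ref{old}(b). If not, we conjugate one Borel infinitesimally close to another, and obtain a homomorphism whose kernel yields a normal subgroup.

\begin{proof}
Let $G$ be a counterexample. No definable subgroup $N$ of rank 1 has a normalizer of finite index. Otherwise Theorem \ref{T1} would show that the centralizer connected component $N_0$ of $N$ is abelian and that $N_G(N)/N_0$ is abelian-by-finite. We may assume that $G$ is centralizer connected. Its center is then finite, and we factor it out. Now non-trivial elements have centralizers of rank at most 1, and every non-trivial definable normal subgroup has finite index.

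A \emph{Borel} is a minimal infinite intersection of centralizers of non-trivial elements. By Theorem \ref{T1}, Borels exist, they are abelian of rank 1, and every definable subgroup of rank 1 is commensurable with one. Two Borels sharing an element $u\neq e$ both have finite index in $C(u)$, so they are equal.

Fix a Borel $B$. It has finite index in $N_G(B)$. For $a\notin N_G(B)$, the map $(u,v)\mapsto uav$ is injective on $B\times B$, so $BaB$ is wide. By Lemma \ref{easy}.1, there are finitely many double cosets of $B$.

\setcounter{claim}{0}
\begin{claim}
Wideness is definable in $G$.
\end{claim}
\begin{subproof}
We adapt an argument of Dolich and Goodrick for fields \cite{DG}. A definable $X\subseteq G$ is finite if and only if multiplication $X^{g_1}\times X^{g_2}\times X^{g_3}\to G$ is injective for some $g_1,g_2,g_3$. For infinite $X$, injectivity is excluded by rank. For finite $X$, choose the $g_i$ in turn, each time avoiding finitely many cosets of centralizers of non-trivial elements. So finiteness is definable. Finally, $X$ is wide if and only if, for some $a\notin N_G(B)$, there are infinitely many $u\in B$ with $uaB\cap X$ infinite.
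\end{subproof}

Fix $M$ over which $B$ is defined.

\begin{claim}\label{hausdorff}
$I_M\cap G(M)=\{e\}$.
\end{claim}
\begin{subproof}
Suppose $u\neq e$ lies in this normal subgroup of $G(M)$. Let $D$ be $M$-definable. By Proposition \ref{inf}, the definable group $\{h:D\sd Dh\text{ is narrow}\}$ contains all conjugates of $u$. Its normal core is non-trivial, so it has finite index. By saturation, every definable subset of $G$ is periodic.

Let $D\subseteq B$ be definable and let $a\notin N_G(B)$. For $h\in B$ we have $B^aD\sd B^aDh=B^a(D\sd Dh)$, and this set is narrow only if $D\sd Dh$ is finite. As $B^aD$ is periodic in $G$, the set $D$ is periodic in $B$. The property that all definable subsets are periodic passes to commensurable definable groups. So, by Lemma \ref{periodic}.2, every definable subgroup of $G$ has fsg. This contradicts Theorem \ref{old}(b).
\end{subproof}

As $I_M$ is wide, there is $\delta\in I_M\setminus N_G(B)$. Write $\delta=bab'$ with $b,b'\in B$ and $a\in G(M)\setminus N_G(B)$. For $u\in B(M)$ we have
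$$bub^{-1}=u\qquad\text{and}\qquad b(aua^{-1})b^{-1}=\delta u\delta^{-1}\in uI_M .$$
So conjugation by $b$ maps the group generated by $B(M)$ and $aB(M)a^{-1}$ into $B(M)I_M$. By Claim \ref{hausdorff}, this product is semidirect. Projecting onto $B(M)$ gives a homomorphism which sends both $u$ and $aua^{-1}$ to $u$.

For $u\in B$ put $x_u=u^{-1}aua^{-1}$, and let $N$ be the group generated by all the $x_u$. The homomorphism shows that, in $M$, no product of elements $x_u^{\pm1}$ lies in $B\setminus\{e\}$. For each length of product this is a first order statement, so $N\cap B=\{e\}$. Also $B$ normalizes $N$, since $v^{-1}x_uv=x_{uv}x_v^{-1}$ for $v\in B$.

Suppose that $x$ and $uxv$ both lie in $N$, with $u,v\in B$. Then $uv\in N\cap B$, so $uxv=uxu^{-1}$. Thus $N$ meets each double coset in at most one orbit of $B$ under conjugation. It follows that $N$ is a finite union of such orbits, and so it is definable. It is infinite, because $u\mapsto x_u$ is injective. Since $N\cap B=\{e\}$, the group $N$ has rank 1 and $NB$ has finite index in $G$. This contradicts the first paragraph of the proof.
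\end{proof}

\section{Superrosy fields}

\begin{proposition}\label{connected}
Let $K$ be an infinite definable field with $\uth(K)<\infty$. If $K$ has positive characteristic or contains $i=\sqrt{-1}$, then $K^*$ has no proper definable subgroup of finite index.
\end{proposition}

\begin{proof}
Suppose $H$ is such a subgroup. Let $\chi:K^*\to\Gamma=K^*/H$ be the quotient map, and give $\chi(0)$ a separate value. The cosets of $H$ have full rank, so they are wide in $K^+$. By NIP, $K^+$ has no proper definable subgroup of finite index \cite[Proposition 4.1]{EKP}. So $H$ is not periodic in $K^+$, by Lemma \ref{periodic}.1. By Proposition \ref{definable}, Corollary \ref{cone} applies to $G=K^+$ and $f=\chi$. In particular, $K$ has characteristic $0$.

Let $E$ be the field of algebraic numbers in $K$. The squares have full rank in $K^*$, hence finite index. As $E$ is relatively algebraically closed, $E^*/(E^*)^2$ is finite too.

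Take $t\in I_M$ wide over $M$, and apply Corollary \ref{cone} to $\Lambda=Et\subseteq I_M$. All non-zero elements of $\Lambda$ are wide over $M$. We obtain $\gamma_0\neq\gamma_1$ in $\Gamma$, and the positive cone $P$ of a linear order on the group $E^+$, such that:
\begin{enumerate}
\item[$(*)$] for every finite $F\subseteq E^*$ there are $u,v\in K$ with $\chi(u+vk)=\gamma_1$ for $k\in F\cap P$, and $\chi(u+vk)=\gamma_0$ for $k\in F\setminus P$.
\end{enumerate}
We will turn this half-space into a half-plane in $\mathbb C$, and then fold it repeatedly.

A \emph{step function} is a map $s:\mathbb R\to\Gamma$ which is locally constant outside a finite set of jumps. We ignore its values at the jumps. Let $E'\subseteq E$ be a subfield containing $i$, let $\iota:E'\to\mathbb C$ be an embedding, and let $\lambda:\mathbb C\to\mathbb R$ be a non-constant $\mathbb R$-affine map. Say that $s$ is \emph{realized over $(E',\iota)$} if, for every finite $F\subseteq E'$ such that $\lambda\iota(F)$ avoids the jumps, there are $u,v\in K$ with
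$$\chi(u+vk)=s(\lambda\iota(k))\qquad\text{for all }k\in F .$$
This does not depend on $\lambda$. Indeed, any other choice has the form $\lambda(\alpha z+\beta)$, and we can approximate $\alpha$ and $\beta$ from the dense subfield $\iota(E')$. In particular, realized functions are closed under translation of the variable. They are also closed under multiplication by constants from $\Gamma$.

\setcounter{claim}{0}
\begin{claim}
Let $s_*$ be $\gamma_0$ on the negative reals and $\gamma_1$ on the positive reals. Then $s_*$ is realized over $(E,\iota)$ for some $\iota$.
\end{claim}
\begin{subproof}
By K\"onig's lemma, it suffices to treat a number field $E'\subseteq E$ containing $i$. The quotient of $E'$ by its largest proper convex subgroup is archimedean. So there is a non-zero $\mathbb Q$-linear map $\ell:E'\to\mathbb R$ such that $\ell(k)>0$ implies $k\in P$. Since $i\in E'$, there are embeddings $\iota_1,\dots,\iota_r$ which identify $E'\otimes\mathbb R$ with $\mathbb C^r$. Write $\ell(k)=\sum_j\operatorname{Re}(\mu_j\iota_j(k))$, with $\mu_1\neq0$, say. If $\alpha\in E'$ is close enough to $(\mu_1^{-1},0,\dots,0)$, then $\ell(\alpha k)$ is as close as we wish to $\operatorname{Re}\iota_1(k)$ on a given finite set $F$. Applying $(*)$ to $\alpha F$ shows that $s_*$ is realized over $(E',\iota_1)$.
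\end{subproof}

From now on we identify $E$ with $\iota(E)\subseteq\mathbb C$.

\begin{claim}\label{fold}
If $s$ is realized and $a\in\mathbb R$, then $x\mapsto s(x)s(a-x)$ is realized.
\end{claim}
\begin{subproof}
By translation we may assume $a=0$. Let $F\subseteq E$ be finite, with $\pm\operatorname{Im}F$ avoiding the jumps of $s$, and put $F'=F\cup\{0,1\}$. By Gallai's theorem \cite[Chapter 2]{GRS}, there is a finite $S\subseteq E$ such that every coloring of $S$ with $|E^*/(E^*)^2|$ colors has a monochromatic subset $w+mF'$, with $m$ a positive integer. Only finitely many pairs $(w,m)$ can occur.

For a large integer $R$, color $z\in S$ by the square class of $R+z$, and put $\delta=m/(R+w)$. Then $1+\delta k$ is a square in $E$ for every $k\in F$. As $R\to\infty$, we have $\delta\to0$ and $\delta/|\delta|\to1$. Let $x_k\in E$ be the square root of $1+\delta k$ close to $1$, so that $x_k=1+\delta k/2+O(|\delta|^2)$. For $\lambda(z)=2\operatorname{Im}(z)/|\delta|$ we get $\lambda(\pm x_k)\to\pm\operatorname{Im}k$.

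Fix $R$ large. Since $s$ is realized, there are $u,v\in K$ with $\chi(u\pm vx_k)=s(\pm\operatorname{Im}k)$ for all $k\in F$ and both signs. Multiplying, we get
$$\chi\big((u^2-v^2)-v^2\delta k\big)=s(\operatorname{Im}k)\,s(-\operatorname{Im}k)\qquad\text{for all }k\in F .$$
The argument of $\chi$ is an affine function of $k$, as required.
\end{subproof}

Put $\gamma=\gamma_1/\gamma_0\neq1$. Let $C_n$ be the set of sums of subsets of $\{1,3,\dots,3^{n-1}\}$. Let $s_n$ be $\gamma$ on $C_n+(-\frac13,\frac13)$ and $1$ elsewhere. Then
\begin{align*}
s_0(x)&=(\gamma_0\gamma_1)^{-1}\,s_*(\tfrac13+x)\,s_*(\tfrac13-x),\\
s_{n+1}(x)&=s_n(x)\,s_n(3^n+\max C_n-x).
\end{align*}
By Claim \ref{fold}, every $s_n$ is realized. For $S\subseteq\{0,\dots,n-1\}$, let $c$ be the sum of the $3^j$ with $j<n$ and $j\notin S$. For $j<n$, we have $3^j+c\in C_n$ exactly when $j\in S$. Taking $\lambda(z)=\operatorname{Re}z+c$, we find $u,v\in K$ such that $\chi(u+v3^j)=\gamma$ exactly when $j\in S$. So the formula $\chi(u+vx)=\gamma$ has the independence property, a contradiction.
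\end{proof}

\begin{proven}
An infinite field $K$ with $\uth(K)<\infty$ is algebraically closed or real closed.
\end{proven}
\begin{proof}
Let $L$ be a finite extension of $K(\sqrt{-1})$. It is definable and has ordinal rank. For each $m\geq1$, the $m$-th powers have finite index in $L^*$. By Proposition \ref{connected}, $L^*$ is divisible. In characteristic $p$, the image of $x^p-x$ has finite index in $L^+$, so it is $L$. Thus every such $L$ is perfect and has no Kummer or Artin--Schreier extensions. By Macintyre's Galois-theoretic argument \cite[Theorem 3.1]{P}, $K(\sqrt{-1})$ is algebraically closed. The Artin--Schreier theorem finishes the proof.
\end{proof}

\begin{proven}
A group of $\uth$-rank 2 which is not nilpotent-by-finite has a definable subgroup of finite index which, modulo its finite center, is definably isomorphic to $F^+\rtimes F^*$ for an algebraically closed field $F$, or to $F^+\rtimes F^*_{>0}$ for a real closed field $F$.
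\end{proven}
\begin{proof}
The first part of the proof of \cite[Theorem 4.5]{EKP} uses fsg only through Theorem \ref{old}(a) and (b), which we replace by Theorems \ref{T1} and \ref{T2}. It gives a definable subgroup of finite index whose quotient by its finite center has the form $V\rtimes S$. Here $V$ and $S$ are definable abelian groups of rank 1, and $S$ acts freely on $V\setminus\{0\}$ with finitely many orbits.

A non-zero $S$-invariant subgroup of $V$ is a union of orbits, so it is definable and has finite index. Replace $V$ by a minimal one. We conclude as in Zilber's field theorem. The ring $F$ generated by $S$ in $\operatorname{End}(V)$ is commutative, and $V$ is a faithful simple $F$-module. So $F$ is a field and $V\cong F^+$. The group $F^*$ is a finite union of cosets of $S$, each represented by a definable endomorphism. Hence $F$ and its action are definable.

By Theorem \ref{T3}, $F$ is algebraically closed or real closed. In the first case $F^*$ is divisible, so $S=F^*$. In the second case $S\supseteq F^*_{>0}$, and we pass to $V\rtimes F^*_{>0}$. The resulting group is centerless, so its preimage is the required subgroup.
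\end{proof}

\end{document}
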